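\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bY{\mathbf Y}
\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the variance of the number of real roots of arbitrary invariant Gaussian polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the variance of the number of real roots of $m\ge2$ independent, orthogonally invariant Gaussian polynomials in $m$ variables, with constants that depend neither on the degrees nor on the distributions. The variance is always at least of the order of the mean, provided each equation has on average at least $\delta_0>1$ roots on a line. We give a necessary and sufficient condition for it to be of exactly that order. For identically distributed equations we obtain a three-term asymptotic formula and a criterion for asymptotic normality. The existence of a finite, positive limit variance for Kostlan--Shub--Smale systems is a particular case.

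\medskip
\noindent AMS subject classification: Primary: 60G60, 60F05. Secondary: 60G15, 14P99.
\end{abstract}

\section{Introduction}

A Gaussian homogeneous polynomial is called invariant if its distribution is preserved by the orthogonal group. Kostlan \cite{kostlan} classified these distributions. In degree $d$ they form, after normalization, a simplex of dimension $\lfloor d/2\rfloor$. Its vertices are the random spherical harmonics, and the Kostlan--Shub--Smale (KSS) distribution is one of its points. The mean number $\E N$ of real roots of a square system is known on the whole simplex \cite{ss,kostlan,bu}.

Much less is known about the variance. Armentano, Aza\"is, Dalmao and Le\'on \cite{aadl} proved that for KSS systems of fixed size $m$, the ratio $\Var(N)/\E N$ has a finite positive limit as the degree grows; the case $m=1$ is due to Dalmao \cite{d}. Letendre and Puchol \cite{lp} treated the analogous model on real projective manifolds, and a central limit theorem (CLT) was proved in \cite{aadl2}. Ancona, Gass, Letendre and Stecconi \cite{agls} found the asymptotics of all cumulants for families of fields with a smooth scaling limit and uniformly integrable correlations. Wschebor \cite{w} and Subag \cite{subag} studied the regime $m\to\infty$.

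For one fixed stationary field observed in a growing window, linear lower bounds for the variance were obtained by Lachi\`eze-Rey \cite{lr} on the line and by Gass \cite{gass} in higher dimension. Random waves and spherical harmonics, whose correlations are not square integrable, have their own literature; see \cite{berry,wig,npr,mrw,mrt,st,gass}. Each of these sharp results concerns a particular field or family of fields.

Here we remove the KSS hypothesis from the theorem of \cite{aadl}, for every $m\ge 2$. We prove matching upper and lower bounds that are uniform over all invariant distributions. The equations may have different degrees and distributions, and no scaling limit or decay of correlations is assumed. It turns out that the positivity part of \cite{aadl} is universal, while the finiteness part holds exactly when a few explicit quantities stay bounded. We then compute the contribution of each of these quantities.

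As in \cite{aadl}, we work with Rice formulas and Hermite expansions. There, positivity comes from the second chaos, which can vanish in our setting. The main new step is a uniform lower bound that survives this cancellation (Proposition \ref{p:low}).

Section 2 states the results and Section 3 proves them.

\section{Main Results}

Let $m\ge2$. An \emph{invariant system} is a vector $\bY=(Y_1,\dots,Y_m)$ of independent centered Gaussian homogeneous polynomials on $\R^{m+1}$, each with an $O(m+1)$-invariant distribution and with variance one on the sphere $S^m$. Let $N$ be its number of real projective roots. Almost surely, this is the number of roots in $\R^m$ of the dehomogenized system.

Let $n_k$ be the dimension of the space of spherical harmonics of degree $k$, let $\lambda_k=k(k+m-1)$, and let $G_k(\theta)$ be the zonal harmonic of degree $k$, normalized by $G_k(0)=1$. If $Y_\ell$ has degree $d_\ell$, its covariance at angular distance $\theta$ is
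\[
r_\ell(\theta)=\sum_k a_{\ell,k}G_k(\theta),
\]
where $(a_{\ell,k})_k$ is an arbitrary probability vector on $\{k\le d_\ell:\ k\equiv d_\ell \bmod 2\}$. We have \cite{kostlan,bu}
\[
\E N=(\delta_1\cdots\delta_m)^{1/2},\qquad \delta_\ell=-r_\ell''(0)=\frac1m\sum_k a_{\ell,k}\lambda_k .
\]
The KSS distribution is $r_\ell=\cos^{d_\ell}\theta$, for which $\delta_\ell=d_\ell$.

Let $\kappa_m$ be the volume of $S^m$ and $b_m=2\kappa_{m-1}/\kappa_m$. Then $d\nu=b_m\sin^{m-1}\theta\,d\theta$ is a probability measure on $[0,\pi/2]$. For each equation, omitting the index $\ell$, put $x_k=\lambda_k/(m\delta)$ and let $\mu$ be the measure with mass $a_k$ at $x_k$. It is a probability measure with mean one. Define
\begin{itemize}
\item $S=\delta^{m/2}\sum_k a_k^2(x_k-1)^2/n_k$;
\item $L=\int x\log x\,d\mu(x)$, which is nonnegative by Jensen's inequality;
\item $Q=\delta\int r^4d\nu$ if $m=2$, and $Q=0$ if $m\ge3$;
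\item $\sigma^2(\theta)=1-r'(\theta)^2/\big(\delta(1-r(\theta)^2)\big)$.
\end{itemize}
Finally, set $\Phi=\big(\sum_\ell\sigma_\ell^2\big)\prod_\ell(1-r_\ell^2)^{-1/2}$, and write $\delta_{\min},\delta_{\max}$ for the smallest and largest $\delta_\ell$.

\begin{theorem}\label{t:order}
Let $m\ge2$ and $\delta_0>1$. There are $c,C>0$, depending only on $m$ and $\delta_0$, such that every invariant system with $\delta_{\min}\ge\delta_0$ satisfies
\[
c\,\mathcal V\le\frac{\Var(N)}{(\E N)^2}\le C\,\mathcal V,\qquad
\mathcal V=\sum_{\ell=1}^m\Big[\delta_\ell^{-m/2}S_\ell+\int r_\ell^4\,(1+\Phi)\,d\nu\Big].
\]
Moreover, $\Var(N)\ge c\,(\E N)^2\,\delta_{\min}^{-m/2}\ge c\,\E N$.
\end{theorem}

Neither $\delta_0=1$ nor $m=1$ can be allowed: $N$ is deterministic for linear systems, and for a single harmonic on the circle.

\begin{remark}
For identically distributed equations the remaining range $\E N\le3/2$ is elementary. Indeed $N$ has the parity of the degree, so one of $N$, $N-1$ is a nonnegative even variable $N'$, and $(\E N')^2\le\frac34\E N'^2$. Thus $\Var(N)$ is comparable to $\E N(N-1)$, hence to $(\E N)^2\int\Phi\,d\nu$ by Lemma \ref{l:K} below. Since $\Var(N)\ge(\E N-1)(2-\E N)$ for any integer variable, we also get, with no assumption on $\delta$,
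\[
\Var(N)\ge c(m)\,(\E N-1).
\]
\end{remark}

\begin{theorem}\label{t:crit}
Consider a sequence of invariant systems of size $m\ge2$ with $\delta_{\min}\to\infty$. Then $\Var(N)/\E N$ is bounded if and only if $\delta_{\max}/\delta_{\min}$ and all the $S_\ell+L_\ell+Q_\ell$ are bounded.
\end{theorem}

\subsection{Explicit expression of the variance}\label{s:ex}

In the rest of this section the equations are identically distributed. We call a sequence of distributions \emph{regular} if $\delta\to\infty$ and $\mu$ converges weakly to a probability $\bar\mu$ with mean one and $\bar\mu(\{0\})=0$. If $\delta\to\infty$ and $\Var(N)/\E N$ is bounded, then every subsequence has a regular subsequence (see Section \ref{s:crit}). Let us define
\begin{itemize}
\item $j$, the Bessel function solving $j''+\frac{m-1}zj'+mj=0$ with $j(0)=1$, and $\bar r(z)=\int j(z\sqrt x)\,d\bar\mu(x)$;
\item $F(\rho,D)=\E|\det X\det X'|/(\E|\det X|)^2$, where $X,X'$ are standard Gaussian $m\times m$ matrices, and the pairs $(X_{\ell i},X'_{\ell i})$ are independent Gaussian vectors with correlation $\rho$ for $i=1$ and $D$ for $i>1$;
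\item for numbers $r,A,B,D$ (with $\rho=0$ if $\sigma=0$),
\begin{equation}\label{e:sr}
\sigma^2=1-\frac{A^2}{1-r^2},\qquad \sigma^2\rho=B-\frac{rA^2}{1-r^2},
\end{equation}
\[
\Psi(r,A,B,D)=\frac{\sigma^2F(\rho,D)}{(1-r^2)^{m/2}}-1-\frac m2r^2+A^2-\frac{B^2+(m-1)D^2}{2m}-\frac{11}{12}r^4\one_{m=2}.
\]
\end{itemize}

\begin{theorem}\label{t:asy}
For a regular sequence, put
\[
R=\frac m2\,S+\frac m\pi\,L+\frac{11}{12}\,Q .
\]
If $R\to\infty$, then $\Var(N)/\E N\sim R$. If $R$ is bounded, then
\[
\frac{\Var(N)}{\E N}-R\longrightarrow 1+b_m\int_0^\infty\Psi\Big(\bar r,\bar r',-\bar r'',-\frac{\bar r'}z\Big)z^{m-1}dz-\frac m\pi\int x\log x\,d\bar\mu ,
\]
and both integrals converge absolutely.
\end{theorem}

Each term has a precursor. The term $S$ is the variance of the second chaos, whose form is known \cite{kl,gass,st}. The term $L$ quantifies Geman's condition \cite{geman,al}; a related logarithmic blow-up is noted in \cite{subag}. The term $Q$ corresponds to Berry's logarithm, and $11/12$ agrees with the constant for planar waves in \cite{berry,npr}.

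\begin{theorem}\label{t:clt}
Consider a regular sequence for which $x\log x$ is uniformly integrable under $\mu$. Then $(N-\E N)/\sqrt{\Var(N)}$ converges in distribution to a standard normal variable if and only if
\begin{equation}\label{e:clt}
\max_k\frac{a_k|x_k-1|}{n_k}=o\Big(\frac{\sqrt{\Var(N)}}{\E N}\Big).
\end{equation}
\end{theorem}

\begin{remark}
For KSS systems, applying the Laplacian to $\cos^d\theta$ gives
\[
\sum_k a_k(x_k-1)G_k(\theta)=-\tfrac{d-1}m\cos^{d-2}\theta\,\sin^2\theta .
\]
So $S$ and $Q$ converge, by dominated convergence in $z=\sqrt d\,\theta$. A second application, at $\theta=0$, shows that $\mu$ has variance $2(d-1)/(md)$. Every limit point $\bar\mu$ has $\bar r=\exp(-z^2/2)$, so it is the law of $\chi^2_m/m$. Hence the sequence is regular and $R$ converges, and Theorems \ref{t:order} and \ref{t:asy} give the theorem of \cite{aadl} for $m\ge2$.
\end{remark}

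\begin{remark}
Each term of $R$ can dominate. For $r=\frac12(G_{2d}+G_{4d})$ it is $S$, which has order $d$. For $r=G_d$ and $m=2$ it is $Q$. For $r=(1-a)\cos^d\theta+aG_{d^2}$ with $a=d^{-3}(\log d)^{-1/2}$ it is $L$, and $\Var(N)/\E N\sim\frac3\pi\sqrt{\log d}$. Finally, for $r=(1-a)\cos^d\theta+a$ with $d$ even and $a=d^{-m/4}$, the variance has the order of the mean but the CLT fails.
\end{remark}

\section{Proof}

Throughout, $v=\Var(N)/(\E N)^2$, and $dt$ is the uniform probability on $S^m$. The letters $c,C$ denote positive constants that may change from line to line. Up to the end of Section \ref{s:low} they depend only on $m$ and $\delta_0$.

\subsection{Preliminaries}

\subsubsection{Rice formula and Hermite expansion}

Let $X(t)$ be the matrix whose $\ell$-th row is the spherical gradient of $Y_\ell$ divided by $\sqrt{\delta_\ell}$. In any orthonormal frame, $U(t)=(\bY(t),X(t))$ is standard normal in $\R^{m+m^2}$. For $s,t$ at distance $\theta$, take frames whose first vectors are tangent to the geodesic from $s$ to $t$ and whose other vectors coincide. The cross-covariance matrix $\mathcal C$ of $U(s)$ and $U(t)$ then has one block per equation,
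\[
\begin{pmatrix}r&A\\-A&B\end{pmatrix}\oplus D\,I_{m-1},\qquad
A=\frac{r'}{\sqrt\delta},\quad B=-\frac{r''}\delta,\quad D=-\frac{r'}{\delta\sin\theta}.
\]
Put $\Gamma_\ell=|r_\ell|+|A_\ell|+|B_\ell|+|D_\ell|\le4$ and $\Gamma=\max_\ell\Gamma_\ell$.

The real roots are almost surely simple \cite[Prop.~6.5]{aw}, so $N$ is bounded by the B\'ezout number. Since $|G_k|<1$ on $(0,\pi)$ for $k\ge1$, the Rice formula \cite[Th.~6.3]{aw} applies to pairs of roots with $t\ne\pm s$. It gives $\E N(N-1)=(\E N)^2\int K\,d\nu$, that is,
\begin{equation}\label{e:rice}
v=\frac1{\E N}+\int(K-1)\,d\nu,\qquad
K=\frac{\E\big[|\det X(s)\det X(t)|\ \big|\ \bY(s)=\bY(t)=0\big]}{(\E|\det X|)^2\,\prod_\ell(1-r_\ell^2)^{1/2}} .
\end{equation}
Here $K$ is a continuous function of $\mathcal C$ on the set where all $|r_\ell|<1$. For $0\le w\le1$, let $K^w$ be its value at $w\mathcal C$.

For identically distributed equations, Gaussian regression gives
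\begin{equation}\label{e:F}
K=\frac{\sigma^2F(\rho,D)}{(1-r^2)^{m/2}},\qquad b_mF(1,1)=m,\qquad b_mF(0,1)=\frac{2m}\pi,
\end{equation}
with $\sigma,\rho$ as in \eqref{e:sr}. The value of $F(1,1)$ follows from $\E\det^2X=m!$, $\E|\det X|=2(2\pi)^{m/2}/\kappa_m$ and $\kappa_m\kappa_{m-1}=2(2\pi)^m/(m-1)!$. Conditioning on the last $m-1$ columns gives $F(0,1)=\frac2\pi F(1,1)$.

For a function $\psi$ on $\R^{m+m^2}$ let $\Lambda\psi=\E[\psi(0,X)|\det X|]/\E|\det X|$. Denoting Hermite polynomials by $H_\gamma$, put
\[
\psi_q=\sum_{|\gamma|=q}\frac{\Lambda H_\gamma}{\gamma!}H_\gamma,\qquad K_q=\E\big[\psi_q(U(s))\psi_q(U(t))\big].
\]
The function $\psi_q(U(t))$ does not depend on the frame and vanishes for odd $q$, and $K_q$ is a homogeneous polynomial of degree $q$ in $\mathcal C$. Under $\Lambda$, a row of $X$ has density proportional to $|x|\exp(-|x|^2/2)$. So it has a uniform direction and an independent $\chi_{m+1}$ length, and
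\begin{equation}\label{e:mom}
\Lambda H_2(X_{\ell i})=\frac1m,\qquad \Lambda H_4(X_{\ell i})=-\frac3{m(m+2)} .
\end{equation}
Products of two distinct entries have mean zero under $\Lambda$, by a change of sign of a row or a column. Hence $\psi_2=\frac12(|X|^2/m-|\bY|^2)$ and
\[
K_2=\sum_\ell\Big[\frac{r_\ell^2}2-\frac{A_\ell^2}m+\frac{B_\ell^2+(m-1)D_\ell^2}{2m^2}\Big].
\]

\begin{lemma}\label{l:K}
\begin{enumerate}
\item[(i)] The projection of $N$ on the $q$-th Wiener chaos is $N_q=\E N\int\psi_q(U(t))\,dt$. In particular, $\Var(N_q)=(\E N)^2\int K_q\,d\nu$ for $q\ge1$.
\item[(ii)] Where $\max_\ell|r_\ell|\le\frac12$, we have $|K^w-1-w^2K_2-w^4K_4|\le C\Gamma^6$ for $0\le w\le1$.
\item[(iii)] $c\,\Phi\le K\le C\,\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Theta$ belong to the $q$-th chaos. Then $\E[\Theta\,|\,U(t)]=P_t(U(t))$, where $P_t$ is a combination of the $H_\gamma$ with $|\gamma|=q$. The weighted Rice formula \cite[Th.~6.4]{aw}, extended to polynomial weights by truncation, gives
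\begin{equation}\label{e:palm}
\E[N\Theta]=\E N\int\Lambda P_t\,dt=\E N\int\E[\psi_q(U(t))\Theta]\,dt .
\end{equation}

(ii) For small $\mathcal C$, let $p_{\mathcal C}(u,u')$ be the density of $(U(s),U(t))$ with respect to the standard Gaussian measure. Then $K=(\Lambda\otimes\Lambda)p_{\mathcal C}$. For $\mathcal C$ in a complex neighborhood of $0$, the function $p_{\mathcal C}$ is holomorphic in $\mathcal C$ and bounded by $C\exp((|u|^2+|u'|^2)/4)$. So $K$ is analytic near $0$, and by Mehler's formula its Taylor series is $\sum_qK_q$. This proves (ii) for small $\Gamma$. Otherwise it is enough to note that every term is bounded.

(iii) Under the conditioning, each of $X(s)$, $X(t)$ has independent centered entries, with variances $\sigma_\ell^2$ in the first column and $1$ elsewhere. So both determinants have second moment $(m-1)!\sum_\ell\sigma_\ell^2$. They are polynomials of degree at most $m$ in $2m^2$ standard normal variables. On this finite-dimensional space, $c\|P\|_2\|P'\|_2\le\E|PP'|\le\|P\|_2\|P'\|_2$, the first inequality by compactness.
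\end{proof}

Expand $Y_\ell$ in an orthonormal basis of harmonics. Its coefficients are $(a_{\ell,k}/n_k)^{1/2}g_{\ell,k,i}$, where $i\le n_k$ and the $g_{\ell,k,i}$ are independent standard normal variables. By Green's formula and $\sum_ka_{\ell,k}(x_{\ell,k}-1)=0$,
\begin{equation}\label{e:N2}
\frac{N_2}{\E N}=\frac12\sum_{\ell,k,i}\frac{a_{\ell,k}(x_{\ell,k}-1)}{n_k}\,(g_{\ell,k,i}^2-1),\qquad
\int K_2\,d\nu=\frac12\sum_\ell\delta_\ell^{-m/2}S_\ell\le v .
\end{equation}

\subsubsection{Estimates for one equation}

Here we fix one equation with $\delta\ge1$ and drop the index $\ell$, also from $\Gamma_\ell$. We use the variable $z=\sqrt\delta\,\theta$ and the measure
\[
d\omega=\delta^{m/2}d\nu=b_m\big(\sqrt\delta\sin(z/\sqrt\delta)\big)^{m-1}dz\le b_mz^{m-1}dz,\qquad 0<z\le\tfrac\pi2\sqrt\delta .
\]
Let $e=\sum_ka_k(x_k-1)G_k=-\Delta r/(m\delta)-r$. The $G_k$ of a given parity are orthogonal in $L^2(\nu)$, with $\int G_k^2\,d\nu=1/n_k$. Therefore
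\begin{equation}\label{e:e}
|e|\le2,\qquad \int e^2d\omega=S,\qquad B=m(r+e)-(m-1)D\cos\theta,\qquad |D|\le\frac{\pi|A|}{2z}.
\end{equation}
By parity, $rr'=0$ at $\pi/2$. Integrating the derivatives of $r^3r'\sin^{m-1}\theta$ and of $rr'^3\sin^{m-1}\theta$ gives
\begin{align}
\int r^2A^2d\nu&=\frac m3\int r^3(r+e)\,d\nu,\label{e:i1}\\
\int A^4d\nu&=\int rA^2\big(3m(r+e)-2(m-1)D\cos\theta\big)\,d\nu.\label{e:i2}
\end{align}

\begin{lemma}\label{l:M}
The quantity $M=\int\Gamma^4d\nu$ satisfies
\[
c\,\delta^{-m/2}\le\int r^4d\nu\le M\le C\int(r^4+e^2)\,d\nu .
\]
\end{lemma}

\begin{proof}
The first inequality follows from $r\ge1-z^2/2$. Let $\|\cdot\|$ be the norm of $L^4(\nu)$. Splitting the integral at $z=T$ and using \eqref{e:e},
\begin{equation}\label{e:D}
\|D\|^4\le CT^m\delta^{-m/2}+CT^{-4}M .
\end{equation}
By \eqref{e:i2} and $|e|\le C\Gamma$, we have $\|A\|^4\le C\|r\|M^{3/4}$. Expressing $B$ through \eqref{e:e}, we get for $T\ge1$
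\[
M\le C\big(T^m\|r\|^4+\|e\|^4+\|r\|M^{3/4}+T^{-4}M\big).
\]
Choose $T$ large, apply Young's inequality, and use $e^4\le4e^2$.
\end{proof}

We need two classical facts. First, for $i=0,1,2$,
\begin{equation}\label{e:G}
\big|\partial_z^iG_k(z/\sqrt\delta)\big|\le Cx_k^{i/2}(1+z\sqrt{x_k})^{-(m-1)/2},\qquad \big|\partial_z^4G_k(z/\sqrt\delta)\big|\le Cx_k^2 .
\end{equation}
For $i=0$ this is \cite[Th.~7.32.2]{sz}. For $i=1,2$ use $G_k'=-(\lambda_k/m)\tilde G_{k-1}\sin\theta$, where $\tilde G$ is the zonal harmonic of $S^{m+2}$, together with $\Delta G_k=-\lambda_kG_k$. The last bound is Bernstein's inequality. Second, the Mehler--Heine formula \cite[Th.~8.1.1]{sz} states that $G_k(z\sqrt m/k)\to j(z)$ as $k\to\infty$, locally uniformly in $z\in\mathbb C$.

\begin{lemma}\label{l:far}
Let $0<\eta\le\frac12$, $T\ge1$ and $\Gamma^*(T)=\sup_{z\ge T}\Gamma$.
\begin{enumerate}
\item[(i)] $\mu([0,\eta])\le CS^{1/2}(\eta+1/\delta)^{m/4}$ and $\int|x-1|\,d\mu\le CS^{1/2}$.
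\item[(ii)] For $z\ge1$ we have $\Gamma\le C\mu([1-\eta,1+\eta])\,z^{-(m-1)/2}+h$, where $\int h^2d\omega\le CS/\eta^2$. If $m\ge3$, then
\begin{equation}\label{e:tail}
\int_{z\ge T}\Gamma^4d\omega\le CT^{2-m}+CS\,\Gamma^*(T)^2 .
\end{equation}
\item[(iii)] Along a regular sequence, $(r,A,B,D)\to(\bar r,\bar r',-\bar r'',-\bar r'/z)$ locally uniformly in $z\in(0,\infty)$, and $|\bar r|<1$ there. Moreover, $\limsup\Gamma^*(T)\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y\le1$ we have $\sum_{x_k\le y}n_k\le C(1+y\delta)^{m/2}$. By Cauchy--Schwarz, $\int_{[0,y]}(1-x)\,d\mu\le CS^{1/2}(y+1/\delta)^{m/4}$. Take $y=\eta$. Then take $y=1$, and note that $\int|x-1|\,d\mu=2\int_{[0,1]}(1-x)\,d\mu$.

(ii) By \eqref{e:e}, $\Gamma\le C(|r|+|A|+|e|)$ for $z\ge1$. Bound the terms of $r$ and $A$ with $|x_k-1|\le\eta$ by \eqref{e:G}. The remaining terms form functions $\tilde r,\tilde A$ with
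\[
\int(\tilde r^2+\tilde A^2)\,d\omega=\delta^{m/2}\sum_{|x_k-1|>\eta}\frac{a_k^2(1+mx_k)}{n_k}\le\frac{CS}{\eta^2}.
\]
Take $h=C(|\tilde r|+|\tilde A|+|e|)$. With $\eta=\frac12$ we get $\Gamma^4\le Cz^{-2(m-1)}+4\Gamma^2h^2$, which gives \eqref{e:tail}.

(iii) Since $\bar\mu$ has mean one, $x$ is uniformly integrable under $\mu$. The terms with $x_k\notin[\eta,1/\eta]$ contribute at most $C\mu([0,\eta])+C\int_{x>1/\eta}x\,d\mu$ to $r$, $A$ and $B$. The upper limit of this quantity tends to $0$ with $\eta$. For the other terms, the Mehler--Heine formula gives convergence and \eqref{e:G} gives decay. The assertions on $D$ follow from those on $A$. Finally $|j|<1$ on $(0,\infty)$.
\end{proof}

To describe short distances, let $0<z\le\eps\le1$, $\chi(y)=\min(y^2,y^{-1/2})$ and
\begin{align*}
p(z)&=\int x\one_{xz^2>1}\,d\mu,& \xi(z)&=z^2+\int x\,\chi(z\sqrt x)\,d\mu,\\
L_\eps&=\int x\log_+(\eps^2x)\,d\mu,& \tau(\eps)&=\eps^2+\int x\min(1,\eps^2x)\,d\mu .
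\end{align*}
Then $-1\le L-L_\eps\le2\log(1/\eps)$ and, by Fubini's theorem,
\begin{equation}\label{e:p}
\int_0^\eps p\,\frac{dz}z=\frac{L_\eps}2,\qquad \int_0^\eps\xi\,\frac{dz}z+\sup_{z\le\eps}(p+\xi)\le C\tau(\eps).
\end{equation}
Along a regular sequence, $\tau(\eps)\to0$ uniformly as $\eps\to0$.

\begin{lemma}\label{l:near}
For $z\le1$, each of $(1-r^2)/z^2$, $-A/z$, $B$ and $D$ equals $1-p+O(\xi)$. If $p(z)\le1-\beta$ with $\beta>0$, then $\sigma^2=p+O_\beta(\xi)$ and $\sigma^2\rho=O_\beta(\xi)$.
\end{lemma}

\begin{proof}
Let $k\ge1$, $f(z)=G_k(z/\sqrt\delta)$ and $y=z\sqrt{x_k}$. By Taylor's formula and \eqref{e:G}, each of
\[
\frac{2(1-f)}{x_kz^2},\qquad-\frac{f'}{x_kz},\qquad-\frac{f''}{x_k}
\]
equals $\one_{y\le1}+O(\chi(y))$. Multiply by $a_kx_k$ and sum over $k$. As $(1+r)/2$ and $\theta/\sin\theta$ are $1+O(z^2)$, the first claim follows. If $\xi\le c\beta$, it gives $A^2/(1-r^2)=1-p+O(\xi)$, and \eqref{e:sr} yields the second claim. If $\xi>c\beta$, the second claim holds because $\sigma^2,|\rho|,p\le1$.
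\end{proof}

\subsection{Upper bound for the variance}

Let $\mathcal I=\int(\sum_\ell r_\ell^4)\,\Phi\,d\nu$. We have pointwise
\[
c\,\Phi\sum_\ell r_\ell^4-C\Gamma^4\le K-1-K_2\le C\,\Phi\sum_\ell r_\ell^4+C\Gamma^4 .
\]
Where $\max_\ell|r_\ell|\le\frac12$, this follows from Lemma \ref{l:K}(ii) and $\Phi\le C$. Elsewhere $\Gamma\ge\frac12$, and it follows from Lemma \ref{l:K}(iii). By \eqref{e:rice} and \eqref{e:N2},
\begin{equation}\label{e:sand}
c\,\mathcal I-C\sum_\ell M_\ell\le v-\frac1{\E N}-\frac12\sum_\ell\delta_\ell^{-m/2}S_\ell\le C\,\mathcal I+C\sum_\ell M_\ell .
\end{equation}
Since $1/\E N\le\delta_{\min}^{-m/2}$, Lemma \ref{l:M} gives $v\le C\mathcal V$.

\subsection{Uniform positivity of the variance}\label{s:low}

\begin{proposition}\label{p:low}
If $\delta_{\min}\ge\delta_0>1$, then $v\ge cM_\ell$ for every $\ell$.
\end{proposition}

This completes the proof of Theorem \ref{t:order}. Indeed, \eqref{e:sand} then gives $\mathcal I\le Cv$. The other terms of $\mathcal V$, as well as $\delta_{\min}^{-m/2}$, are at most $Cv$ by \eqref{e:N2} and Lemma \ref{l:M}.

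\begin{proof}
Drop the index $\ell$, and suppose that $v/M\to0$ along a sequence of systems. Then $v\to0$. By \eqref{e:N2} and \eqref{e:e}, $\int e^4d\nu\le4\int e^2d\nu=o(M)$. By Lemma \ref{l:M}, $M$ is comparable to $\int r^4d\nu$.

We correlate $N$ with $\Theta=\frac13\int H_4(Y_\ell(t))\,dt$. This statistic was used for nodal lengths by Marinucci, Rossi and Wigman \cite{mrw}. Its variance is $\frac83\int r^4d\nu$. In the frames chosen above,
\[
\E[H_4(Y_\ell(t))\,|\,U(s)]=\sum_{i=0}^4\binom4i r^{4-i}(-A)^iH_{4-i}(Y_\ell(s))H_i(X_{\ell1}(s)).
\]
So \eqref{e:palm} and \eqref{e:mom} give
\[
\frac{\Cov(N,\Theta)}{\E N}=\int\Big(r^4-\frac2mr^2A^2-\frac{A^4}{m(m+2)}\Big)d\nu .
\]
The left side is $O(\sqrt{vM})=o(M)$. By \eqref{e:i1} and H\"older's inequality, $\int r^2A^2d\nu=\frac m3\int r^4d\nu+o(M)$. Therefore
\begin{equation}\label{e:ratio}
\frac{\int A^4d\nu}{\int r^4d\nu}\longrightarrow\frac{m(m+2)}3 .
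\end{equation}
After passing to a subsequence, we are in one of three cases.

\medskip
\noindent\emph{Case 1: $\delta^{m/2}M\to\infty$.} By \eqref{e:D}, $\int D^4d\nu=o(M)$. Then \eqref{e:i1} and \eqref{e:i2} show that the ratio in \eqref{e:ratio} tends to $m^2$. This forces $m=1$, which is excluded.

\medskip
\noindent\emph{Case 2: $\delta\to\infty$ and $\delta^{m/2}M$ is bounded.} Now $S\to0$. By Lemma \ref{l:far}(i), the sequence is regular, $\bar\mu$ is the unit mass at $1$, and $\bar r=j$. If $m=2$, then $\int_0^\infty j^4z\,dz=\infty$, and Fatou's lemma contradicts the boundedness of $\delta M$.

Let $m\ge3$, put $j_1=j'/\sqrt m$, and write $[f]=\int_0^\infty fz^{m-1}dz$. By Lemma \ref{l:far}(ii) and (iii), the ratio in \eqref{e:ratio} tends to $m^2[j_1^4]/[j^4]$. Bessel's equation gives
\begin{align*}
(z^{m-1}j^3j')'&=mz^{m-1}(3j^2j_1^2-j^4),\\
\big(z^m(j^2+j_1^2)^2\big)'&=z^{m-1}\big(mj^4+(4-2m)j^2j_1^2+(4-3m)j_1^4\big).
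\end{align*}
Since $j$ and $j_1$ are $O(z^{-(m-1)/2})$, both lines integrate to zero. Hence $[j^2j_1^2]=[j^4]/3$ and
\[
\frac{m^2[j_1^4]}{[j^4]}=\frac{m^2(m+4)}{3(3m-4)} .
\]
Comparing with \eqref{e:ratio} gives $m^2-m-4=0$, which has no integer solution.

\medskip
\noindent\emph{Case 3: $\delta\to\bar\delta\in[\delta_0,\infty)$.} Again $S\to0$, so $\int|x-1|\,d\mu\to0$. The points $x_k$ are now uniformly separated. Thus there is a fixed $k$ with $a_k\to1$ and $\lambda_k=m\bar\delta$. Since $\bar\delta>1$, we have $k\ge2$.

For a polynomial $f$ on $S^m$, let $Z(f)$ be half the mean number of its sign changes on a uniform random great circle. The functional $Z$ is lower semicontinuous for convergence in $L^2(S^m)$. Indeed, a subsequence converges almost everywhere on almost every great circle, the sign changes of the limit persist, and Fatou's lemma applies.

Almost surely $\{Y_\ell=0\}$ is a smooth hypersurface. By Crofton's formula, $Z(Y_\ell)$ is a fixed multiple of its volume. So is $\E[N\,|\,Y_\ell]$, by the Rice formula for the other equations on this hypersurface. As $\E Z(Y_\ell)=\sqrt\delta$, we get $\E[N\,|\,Y_\ell]/\E N=Z(Y_\ell)/\sqrt\delta$. Hence $\Var Z(Y_\ell)\le\delta v\to0$.

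Realize all the polynomials $Y_\ell$ of the sequence with the same Gaussian coefficients $g_{\ell,k,i}$. Along a subsequence, almost surely, $Z(Y_\ell)\to\bar\delta^{1/2}$ and $Y_\ell$ converges in $L^2(S^m)$ to the random spherical harmonic of degree $k$. The law of this harmonic has full support. Using lower semicontinuity twice, we obtain $Z(f)\le\bar\delta^{1/2}$ for \emph{every} harmonic $f$ of degree $k$. But $f=\operatorname{Re}(t_0+it_1)^k$ is a product of $k$ pairwise non-proportional real linear forms, so $Z(f)=k$. This is a contradiction, because
\[
k^2-\bar\delta=\frac{k(k-1)(m-1)}m>0 .\qedhere
\]
\end{proof}

\subsection{Finiteness of the normalized variance}\label{s:crit}

We prove Theorem \ref{t:crit}. By Theorem \ref{t:order}, $\Var(N)/\E N\ge c\prod_\ell(\delta_\ell/\delta_{\min})^{1/2}$. If the $\delta_\ell$ are comparable, it also gives $\Var(N)/\E N\ge c(S_\ell+Q_\ell)$. So we may assume that $\delta_{\max}/\delta_{\min}$, $S_\ell$ and $Q_\ell$ are bounded. Then $\E N\int r_\ell^4d\nu$ is bounded: for $m=2$ by the definition of $Q_\ell$, and for $m\ge3$ by \eqref{e:tail}. By Theorem \ref{t:order}, it remains to show that $\mathcal I\,\E N$ is bounded if and only if all the $L_\ell$ are. Arguing along subsequences, we may assume that each $\mu_\ell$ converges weakly. By Lemma \ref{l:far}(i), the limits have no atom at $0$.

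Suppose that the $L_\ell$ are bounded. Then $x$ is uniformly integrable, so each equation forms a regular sequence. Fix $\eps$ such that all the $\tau_\ell(\eps)$ are small. For $\theta\le\eps/\sqrt{\delta_{\max}}$, Lemma \ref{l:near} gives $1-r_\ell^2\ge\delta_\ell\theta^2/2$. By the same lemma and \eqref{e:p}, this range contributes to $\mathcal I\,\E N$ at most
\[
C\sum_\ell\int_0^\eps\sigma_\ell^2\,\frac{dz}z\le C\sum_\ell(1+L_\ell).
\]
On the remaining range, Lemma \ref{l:far}(iii) shows that $\Phi$ is eventually bounded. So $\mathcal I\,\E N$ is bounded.

Conversely, fix $\ell$. The limit of $\mu_\ell$ charges $(0,\infty)$, so there are $\eps,\beta\in(0,1)$ such that eventually $p_\ell\le1-\beta$ on $(0,\eps]$. We always have $1-r_i^2\le\delta_i\theta^2$ for every $i$. Hence Lemma \ref{l:near} and \eqref{e:p} give
\[
\mathcal I\,\E N\ge c\int_0^\eps\sigma_\ell^2\,\frac{dz}z\ge cL_\ell-C_{\eps,\beta}.
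\]
This proves Theorem \ref{t:crit}.\qed

\subsection{Asymptotics of the variance}\label{s:asy}

We prove Theorem \ref{t:asy}. Here $\E N=\delta^{m/2}$ and $\Psi=K-1-K_2-\frac{11}{12}r^4\one_{m=2}$. So \eqref{e:rice} and \eqref{e:N2} read
\begin{equation}\label{e:main}
\frac{\Var(N)}{\E N}-R=1+\int\Psi\,d\omega-\frac m\pi L .
\end{equation}
We split the integral at $z=\eps$ and $z=T$. Write $o_*(1)$ for a quantity whose absolute value has an upper limit, along the sequence, that tends to $0$ as $\eps\to0$ and $T\to\infty$.

\medskip
\noindent\emph{Step 1: $z\le\eps$.} By \eqref{e:F}, \eqref{e:p} and Lemma \ref{l:near},
\[
K\,d\omega=b_m\,\sigma^2F(\rho,D)\,\big(1+O(\tau(\eps))\big)\frac{dz}z,\qquad D=1+O(\tau(\eps)).
\]
The function $F$ is continuous on $[-1,1]^2$. So for any $\eta>0$ we have $|F(\rho,D)-F(0,1)|\le\eta+C_\eta|\rho|$ once $\tau(\eps)$ is small. Since $\sigma^2=p+O(\xi)$ and $\sigma^2\rho=O(\xi)$, we deduce from \eqref{e:p} and \eqref{e:F} that
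\begin{equation}\label{e:step1}
\int_0^\eps K\,d\omega=\frac m\pi L_\eps+o_*(1)(1+L).
\end{equation}
The other terms of $\Psi$ are bounded and contribute $O(\eps^m)$.

\medskip
\noindent\emph{Step 2: $z\ge T$.} By Lemma \ref{l:far}(iii), $\Gamma^*(T)=o_*(1)$, so Lemma \ref{l:K}(ii) applies. If $m\ge3$, then $|\Psi|\le C\Gamma^4$, and by \eqref{e:tail} this range contributes $o_*(1)(1+S)$.

Let $m=2$. By Lemma \ref{l:M}, $\int\Gamma^4d\omega\le C(S+Q)$. When $D=0$, integrating out the second columns shows that $F(\rho,0)$ is the normalized mean product of the lengths of two $\rho$-correlated planar Gaussian vectors. This classical quantity is
\[
F(\rho,0)={}_2F_1(-\tfrac12,-\tfrac12;1;\rho^2)=1+\frac{\rho^2}4+\frac{\rho^4}{64}+O(\rho^6).
\]
For $D=0$ and $B=2r$, formulas \eqref{e:sr} and \eqref{e:F} give, up to terms of order six,
\[
K=(1+r^2+r^4)\big(1-A^2+r^2-r^2A^2+\tfrac14r^4\big),
\]
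whose quartic part is $\frac94r^4-2r^2A^2$. Since $K_4$ is a quartic form and $|B-2r|\le2|e|+|D|$, in general
\[
\Psi=\tfrac43r^4-2r^2A^2+O\big(\Gamma^3|D|+\Gamma^3|e|+\Gamma^6\big).
\]
The integration by parts that gave \eqref{e:i1}, now over $z\ge T$, yields
\[
\int_{z\ge T}r^2A^2d\omega=\frac23\int_{z\ge T}r^3(r+e)\,d\omega+O\big(T\,\Gamma(T)^4\big).
\]
So the main terms cancel. Also $|D|\le C\Gamma/T$, and
\[
\int_{z\ge T}\Gamma^3|e|\,d\omega\le\Gamma^*(T)\Big(S\int\Gamma^4d\omega\Big)^{1/2}.
\]
Thus this range contributes $o_*(1)(S+Q)+O(T\,\Gamma(T)^4)$.

\medskip
\noindent\emph{Step 3: Conclusion.} Inserting these estimates in \eqref{e:main},
\begin{multline*}
\frac{\Var(N)}{\E N}-R=1+\int_\eps^T\Psi\,d\omega-\frac m\pi\int x\log\min(x,\eps^{-2})\,d\mu\\
+o_*(1)(1+R)+O\big(T\,\Gamma(T)^4\big).
\end{multline*}
For fixed $\eps$ and $T$, both integrals converge to their analogues for $\bar r$ and $\bar\mu$, by Lemma \ref{l:far}(iii) and the uniform integrability of $x$. If $R\to\infty$, divide by $R$ to conclude.

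If $R$ is bounded, the above bounds show that $\int(|\Psi|+\Gamma^4)\,d\omega$ is bounded. By Fatou's lemma, the two integrals in the theorem converge absolutely, and the limit $\bar\Gamma$ of $\Gamma$ lies in $L^4(z^{m-1}dz)$. Take the limit along the sequence. Then let $\eps\to0$, and let $T\to\infty$ through values for which $T\,\bar\Gamma(T)^4\to0$.\qed

\subsection{Asymptotic normality}

We prove Theorem \ref{t:clt} with the following criterion \cite[Th.~6.3.1]{np}, applied along subsequences. A sequence of centered Gaussian functionals of variance one is asymptotically normal if the tails of their chaos expansions are uniformly small in $L^2$ and, for each $q\ge2$, the contractions of orders $1,\dots,q-1$ of the $q$-th kernel with itself tend to zero.

\medskip
\noindent\emph{Step 1: The tail of the expansion.} Let $\bY^w=w\bY+\sqrt{1-w^2}\,\bY'$, where $0<w<1$ and $\bY'$ is an independent copy of $\bY$. The covariance between the numbers of roots of $\bY$ and $\bY^w$ is $\sum_{q\ge1}w^q\Var(N_q)$. By the Rice formula for $(s,t)\mapsto(\bY(s),\bY^w(t))$, it also equals $(\E N)^2\int(K^w-1)\,d\nu$. Hence
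\begin{equation}\label{e:noise}
\sum_{q\ge4}(1-w^q)\frac{\Var(N_q)}{\E N}=1+\int\big(K-K^w-(1-w^2)K_2\big)\,d\omega .
\end{equation}
By Lemma \ref{l:K}(ii) and Proposition \ref{p:low}, the range $z\ge T$ contributes at most $C(1-w+\Gamma^*(T)^2)\Var(N)/\E N$. The contribution of $\eps\le z\le T$ tends to $0$ uniformly as $w\to1$, by continuity of $K$. Uniform integrability of $x\log x$ and \eqref{e:step1} give $\int_0^\eps K\,d\omega=o_*(1)$.

It remains to cancel the constant $1$. Put $z=y\sqrt{1-w^2}$, and let $\sigma_w,\rho_w$ be given by \eqref{e:sr} at $(wr,wA,wB)$. By Lemma \ref{l:near}, as $w\to1$,
\[
\frac{1-w^2r^2}{1-w^2}\to1+y^2,\qquad\sigma_w^2\to\frac1{1+y^2},\qquad\rho_w\to1,\qquad wD\to1,
\]
uniformly along the sequence and for bounded $y$. Since $K^w\ge0$, formula \eqref{e:F} shows that the lower limit of $\int_0^\eps K^wd\omega$ is at least
\[
m\int_0^\infty y^{m-1}(1+y^2)^{-m/2-1}dy=1 .
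\]
Divide \eqref{e:noise} by $\Var(N)/\E N\ge c$. We find that the upper limit of $\sum_{q\ge4}(1-w^q)\Var(N_q)/\Var(N)$ tends to $0$ as $w\to1$. For fixed $w$ we have $1-w^q\ge\frac12$ for large $q$, so the tails are uniformly small.

\medskip
\noindent\emph{Step 2: Contractions.} Let $f_q$ be the kernel of $N_q/\E N$, with $q\ge4$. Let $P_i$ be the operator on $L^2(S^m)$ whose kernel is $\Gamma^i$, evaluated at the projective distance. In any frames, the entries of $\mathcal C$ are at most $C\Gamma$. So Lemma \ref{l:K}(i) gives
\begin{align*}
\|f_q\otimes_if_q\|^2&\le C_q\operatorname{tr}(P_iP_{q-i}P_iP_{q-i})\le C_q\|P_i\|^2_{\rm op}\|P_{q-i}\|^2_{\rm HS}\\
&\le C_q\Big(\int\Gamma^id\nu\Big)^2\int\Gamma^{2(q-i)}d\nu .
\end{align*}
By symmetry we may take $q/2\le i\le q-1$. The last expression is then at most $C_q(\int\Gamma^2d\nu)^2\int\Gamma^4d\nu$; when $i=q-1$, use $(\int\Gamma^3)^2\le\int\Gamma^2\int\Gamma^4$. By Proposition \ref{p:low}, we will have $\|f_q\otimes_if_q\|=o(v)$ once we show that
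\begin{equation}\label{e:G2}
\int\Gamma^2d\nu=o(\sqrt v).
\end{equation}

Lemma \ref{l:far}(iii) gives $\int\Gamma^2d\nu\to0$, hence $(S+Q)/\E N\to0$. As $L$ is bounded, Theorem \ref{t:asy} gives $v\to0$. Moreover $v\ge c\delta^{-m/2}$, so Lemma \ref{l:far}(ii) and \eqref{e:N2} yield
\[
\int\Gamma^2d\nu\le C\mu([1-\eta,1+\eta])^2\,\delta^{-(m-1)/2}+C\eta^{-2}v .
\]
This proves \eqref{e:G2} if $m\ge3$, or if $m=2$ and $\delta v\to\infty$.

Arguing along subsequences, we are left with $m=2$ and $\delta v$ bounded. It is then enough to prove $\bar\mu(\{1\})=0$. Here $Q$ is bounded, so $\bar r\in L^4(z\,dz)$. Each $j(z\sqrt x)j(z)$ is a positive definite radial function on the plane, so its integral against a Gaussian weight is nonnegative. Hence, for large $T$,
\[
\int_0^\infty\bar r\,j\exp(-z^2/T^2)\,z\,dz\ge\bar\mu(\{1\})\int_0^\infty j^2\exp(-z^2/T^2)\,z\,dz\ge c\,\bar\mu(\{1\})\,T .
\]
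The functions $T^{-1}j\exp(-z^2/T^2)$ are bounded in $L^{4/3}(z\,dz)$ and tend to zero uniformly, hence weakly. So the left side is $o(T)$, and $\bar\mu(\{1\})=0$.

\medskip
\noindent\emph{Step 3: Conclusion.} By \eqref{e:N2}, condition \eqref{e:clt} says that $\|f_2\|_{\rm op}=o(\sqrt v)$. It implies $\|f_2\otimes_1f_2\|=o(v)$, and the criterion gives the CLT.

Suppose that \eqref{e:clt} fails. Along a subsequence, \eqref{e:N2} provides a Gaussian coefficient $g$ such that the factor of $g^2-1$ in $N_2/\sqrt{\Var(N)}$ tends to some $\beta\neq0$. Let $\E'$ be the conditional expectation given all the other coefficients. For $q\ge4$, the Gaussian Poincar\'e inequality in the variable $g$ gives
\[
\frac{\E(N_q-\E'N_q)^2}{(\E N)^2}\le q\,q!\,\|f_q\otimes_{q-1}f_q\|=o(v).
\]
Together with Step 1, this shows that the standardized $N$ is, up to an error that tends to zero in $L^2$, the sum of $\beta(g^2-1)$ and a variable independent of $g$. Every limit law therefore has a non-Gaussian convolution factor. By Cram\'er's decomposition theorem, it is not Gaussian.\qed

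\end{document}
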